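\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{bound}{Bound}

\newcommand{\p}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\env}{\mathfrak{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cs}{C_{\rm sum}}

\begin{document}

\title{On the capacity of 2-receiver broadcast channels whose classical inner and outer bounds differ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a new outer bound for the two-receiver broadcast channel and use it to find the capacity of two families for which Marton's inner bound and the Nair--El Gamal outer bound disagree. In the first, packets are sent in blocks, and each receiver obtains a random selection of them, or of their linear combinations, whose size has an arbitrary distribution. We determine the entire capacity region, with a common message. The Nair--El Gamal bound is loose for every such channel whose sum capacity exceeds both single-user capacities.

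The second family has binary input. The two input letters are erased with probabilities $(\epsilon,\beta\epsilon)$ at one receiver and $(\beta\epsilon,\epsilon)$ at the other. For every $\beta\in(0,1)$ and all small $\epsilon$, the sum capacity equals Marton's sum rate and lies strictly below the Nair--El Gamal bound. To our knowledge these are the first binary-input channels shown to have this property. The binary skew-symmetric channel is the endpoint $\epsilon=1$, which remains open.
\end{abstract}

\section{Introduction}
\label{se:intro}
Cover's broadcast channel \cite{cov72} models one transmitter serving several receivers. We consider two receivers throughout.

{\em Definition:} A {\em broadcast channel} is a transition law $p(y_1,y_2|x)$ on finite alphabets, used without memory or feedback. A code of length $n$ and rates $(R_0,R_1,R_2)$ maps independent uniform messages $(M_0,M_1,M_2)$ to a word $X^n$. Receiver $j$ must recover $(M_0,M_j)$ from $Y_j^n$. The {\em capacity region} is the closure of the rate triples attainable with vanishing average error probability. The {\em sum capacity} $\Cs$ is the maximum of $R_0+R_1+R_2$ over this region, or equivalently of $R_1+R_2$.

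Two classical bounds frame the problem.

\begin{bound}
\label{bd:in}
[Marton \cite{mar79}, Gelfand--Pinsker \cite{gp80}] For every $(U,V,W)\to X\to(Y_1,Y_2)$, the capacity region contains all triples with
\begin{align*}
R_0&\le \min_j I(W;Y_j),\qquad R_0+R_1\le I(U,W;Y_1),\qquad R_0+R_2\le I(V,W;Y_2),\\
R_0+R_1+R_2&\le \min_j I(W;Y_j)+I(U;Y_1|W)+I(V;Y_2|W)-I(U;V|W).
\end{align*}
\end{bound}

\begin{bound}
\label{bd:out}
[Nair--El Gamal \cite{nae07}, in the form given in \cite{naw08}] Every achievable pair $(R_1,R_2)$ satisfies, for some $(U,V)\to X\to(Y_1,Y_2)$,
\begin{align*}
R_1&\le I(U;Y_1),\qquad R_2\le I(V;Y_2),\\
R_1+R_2&\le\min\{I(U;Y_1)+I(X;Y_2|U),\ I(V;Y_2)+I(X;Y_1|V)\}.
\end{align*}
\end{bound}

Nair and Wang \cite{naw08} conjectured that these bounds differ for the binary skew-symmetric channel (BSSC) of \cite{hap79}, and raised the question of which bound is weak. The gap was established in \cite{goa12,jon09}. The two sum rates are $0.3616\ldots$ and $0.3725\ldots$ bits. For every binary-input channel, Marton's sum rate is attained by {\em randomized time division}, in which $W$ decides which receiver owns the input \cite{gjnw13}.

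It is now known that either bound can be weak. Bound \ref{bd:out} is loose for certain product channels \cite{ggny14} and sum channels \cite{gln26}, and it was improved by means of auxiliary receivers in \cite{gon22}. Bound \ref{bd:in} was recently shown to be loose for a channel with a large input alphabet \cite{hll26}.

\begin{remark}
As far as we know, the channels whose sum capacity has been determined and lies below Bound \ref{bd:out} are all products or sums of channels from previously solved classes. None has binary input. For binary inputs, the optimality of Bound \ref{bd:in} is supported by simulations and by a local tensorization theorem \cite{nai20}; see the account in \cite{hll26}.
\end{remark}

Our main results are as follows.
\begin{itemize}
\item {\em Bound \ref{bd:in} is the capacity region of every packet broadcast channel with exchangeable losses. Bound \ref{bd:out} is loose whenever the sum capacity of such a channel exceeds both single-user capacities.}
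\item {\em For binary skew-symmetric erasure channels with small erasure probabilities, Bound \ref{bd:in} gives the sum capacity and Bound \ref{bd:out} is loose.}
\end{itemize}

Section \ref{se:bound} proves the outer bound behind both results. Section \ref{se:packet} treats packet channels and a Gaussian analogue, and Section \ref{se:binary} treats the binary channels.

\section{On a new outer bound}
\label{se:bound}

In this section a {\em channel} is any channel with input $X$. For a channel $A$ we write $I_A(p)=I(X;A)$ when $X\sim p$. The upper concave envelope of a function $f$ of $p$ is denoted by $\env[f]$.

\subsection{Two lemmas on repeated use of a channel}

Let $(S,X^n)$ have any joint law, and let $\hat p$ be the average of the laws of $X_1,\dots,X_n$. The outputs of a channel $A$ on $X^n$ are $A_1,\dots,A_n$, with noise independent across time and independent of $(S,X^n)$. The first lemma is the usual telescoping argument, as in \cite{csk78}.

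\begin{lemma}
\label{le:tel}
For any channels $A$ and $B$,
\[
I(X^n;A^n|S)-I(X^n;B^n|S)\le n\,\env[I_A-I_B](\hat p).
\]
In particular, $I_A\le I_B$ implies $I(X^n;A^n|S)\le I(X^n;B^n|S)$.
\end{lemma}
\begin{IEEEproof}
Replace $B_i$ by $A_i$ for $i=1,\dots,n$ in turn. With $S_i=(S,A^{i-1},B_{i+1}^n)$, step $i$ changes the mutual information by
\[
I(X_i;A_i|S_i)-I(X_i;B_i|S_i)=\E\big[(I_A-I_B)(p_{X_i|S_i})\big].
\]
Sum over $i$ and apply Jensen's inequality to the envelope.
\end{IEEEproof}

The second lemma compares choosing a channel once for the whole block with choosing it afresh at each time.

\begin{lemma}
\label{le:mix}
Let $A$ be a degraded version of $B$, and let $v,w\ge0$ with $v+w\le1$. Let $G$ be the channel that applies $A$ with probability $v$, applies $B$ with probability $w$, outputs nothing otherwise, and discloses its choice. Then $I_G=vI_A+wI_B$, and
\[
v\,I(X^n;A^n|S)+w\,I(X^n;B^n|S)\le I(X^n;G^n|S).
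\]
\end{lemma}
\begin{IEEEproof}
The formula for $I_G$ is immediate. Generate $A_i$ from $B_i$. Let $\mathcal J$ be the set of times at which $G$ applies $B$, and let $\mathcal I\supseteq\mathcal J$ be the set of times at which it applies $A$ or $B$. Given these sets, $G^n$ carries the information
\begin{align*}
I(X^n;A_{\mathcal I},B_{\mathcal J}|S)&=I(X^n;A_{\mathcal I}|S)+I(X^n;B_{\mathcal J}|A_{\mathcal I},S)\\
&\ge\sum_{i\in\mathcal I}I(X^n;A_i|A^{i-1},S)+\sum_{i\in\mathcal J}I(X^n;B_i|A^n,B^{i-1},S).
\end{align*}
To obtain the inequality, expand both terms by the chain rule and enlarge the conditioning of the $i$th summand. Only outputs at times other than $i$ are added, because $\mathcal J\subseteq\mathcal I$. Given $X^n$, these are independent of $(A_i,B_i)$, so no summand increases. Averaging over $\mathcal I$ and $\mathcal J$ gives
\[
I(X^n;G^n|S)\ge (v+w)I(X^n;A^n|S)+w\,I(X^n;B^n|A^n,S).
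\]
The last mutual information equals $I(X^n;B^n|S)-I(X^n;A^n|S)$.
\end{IEEEproof}

\begin{remark}
Lemma \ref{le:mix} is an instance of the concavity of the multilinear extension of a submodular function along nonnegative directions \cite{ccpv11}. It is false without degradedness. Suppose $A$ and $B$ read the first and the second of two input bits. Take $X_1=(\xi,\zeta)$ and $X_2=(\zeta,\xi)$ with independent fair bits $\xi,\zeta$, and $v=w=\frac12$. The left side is then $2$ bits and the right side is $\frac32$.
\end{remark}

\subsection{The bound}

Fix nonnegative $\gamma_1,\gamma_2,\lambda_1,\lambda_2$ with $\gamma_0:=\lambda_1+\lambda_2\ge\max\{\gamma_1,\gamma_2\}$, and put $\mu_j=\gamma_j-\lambda_j$. Then
\begin{equation}
\label{eq:weights}
\mu_1\le\lambda_2,\qquad \mu_2\le\lambda_1,\qquad \mu_1+\mu_2\le\min\{\gamma_1,\gamma_2\}.
\end{equation}
Write $\gamma\cdot R=\gamma_0R_0+\gamma_1R_1+\gamma_2R_2$.

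Suppose $\mu_1,\mu_2>0$. Call a pair of channels $(K_1,K_2)$ {\em admissible} if, for each $j\in\{1,2\}$, there are channels $L_1,L_2$ such that one is a degraded version of the other and
\begin{equation}
\label{eq:adm}
I_{K_1}\le I_{L_1},\qquad I_{K_2}\le I_{L_2},\qquad \mu_1I_{L_1}+\mu_2I_{L_2}\le\gamma_jI_{Y_j}
\end{equation}
at every input law. The channels $L_1,L_2$ may depend on $j$.

\begin{theorem}
\label{th:outer}
Let $(R_0,R_1,R_2)$ be achievable.

(a) If $\mu_1,\mu_2>0$ and $(K_1,K_2)$ is admissible, then
\[
\gamma\cdot R\le\max_p\ \sum_{j=1}^2\Big(\lambda_jI_{Y_j}(p)+\mu_j\,\env[I_{Y_j}-I_{K_j}](p)\Big).
\]

(b) If $\mu_1\le0$, then with $\mu_2^+=\max\{\mu_2,0\}$,
\[
\gamma\cdot R\le\max_p\Big(\lambda_1I_{Y_1}(p)+\lambda_2I_{Y_2}(p)+\env[\mu_2^+I_{Y_2}-\lambda_1I_{Y_1}](p)\Big).
\]
The symmetric statement holds if $\mu_2\le0$.
\end{theorem}

\begin{IEEEproof}
For a code and a channel $K$, define
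\[
\phi_0(K)=I(X^n;K^n|M_0),\qquad \phi_j(K)=I(X^n;K^n|M_0,M_j),\quad j=1,2.
\]
The messages are independent and determine $X^n$. Hence
\[
\phi_0(K)-\phi_1(K)=I(M_1;K^n|M_0)\le I(M_1;K^n|M_0,M_2)=\phi_2(K).
\]
Thus, for every $K$,
\begin{equation}
\label{eq:sub}
\max\{\phi_1(K),\phi_2(K)\}\le\phi_0(K)\le\phi_1(K)+\phi_2(K).
\end{equation}
By Fano's inequality and $I(X^n;Y_j^n)\le nI_{Y_j}(\hat p)$,
\begin{align*}
n\,\gamma\cdot R-o(n)&\le\sum_j\big(\lambda_jI(M_0;Y_j^n)+\gamma_jI(M_j;Y_j^n|M_0)\big)\\
&\le n\sum_j\lambda_jI_{Y_j}(\hat p)+\Delta,
\qquad\text{where }\ \Delta=\sum_j\big(\mu_j\phi_0(Y_j)-\gamma_j\phi_j(Y_j)\big).
\end{align*}

(a) Fix $j$, take $L_1,L_2$ from \eqref{eq:adm}, and let $G$ be their mixture with probabilities $\mu_1/\gamma_j$ and $\mu_2/\gamma_j$. This is a channel by \eqref{eq:weights}, and $I_G\le I_{Y_j}$. Lemmas \ref{le:tel}, \ref{le:mix} and \ref{le:tel}, in that order, give
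\[
\mu_1\phi_j(K_1)+\mu_2\phi_j(K_2)\le\mu_1\phi_j(L_1)+\mu_2\phi_j(L_2)\le\gamma_j\phi_j(G)\le\gamma_j\phi_j(Y_j).
\]
Add these inequalities for $j=1,2$ and use \eqref{eq:sub} at $K_1$ and at $K_2$. This yields $\sum_j\mu_j\phi_0(K_j)\le\sum_j\gamma_j\phi_j(Y_j)$. Therefore
\[
\Delta\le\sum_j\mu_j\big(\phi_0(Y_j)-\phi_0(K_j)\big)\le n\sum_j\mu_j\,\env[I_{Y_j}-I_{K_j}](\hat p),
\]
by Lemma \ref{le:tel}.

(b) By \eqref{eq:sub}, the first summand of $\Delta$ is at most $-\lambda_1\phi_1(Y_1)$ and the second is at most $\mu_2^+\phi_1(Y_2)$. If $\mu_2\le0$, then $\Delta\le0$, and the envelope in (b) is zero. Otherwise $0<\mu_2\le\lambda_1$. Let $G$ apply $Y_2$ with probability $\mu_2/\lambda_1$ and output nothing otherwise. Lemma \ref{le:mix} gives $\Delta\le\lambda_1(\phi_1(G)-\phi_1(Y_1))$, and Lemma \ref{le:tel} finishes the proof.
\end{IEEEproof}

\begin{remark}
Part (b) is of the same type as the K\"orner--Marton bound \cite{mar79}. In part (a), the idea of passing through auxiliary receivers is due to Gohari and Nair \cite{gon22}. The new step compares a weighted average of two auxiliary receivers with one true receiver. The degraded pair $L_1,L_2$ is what carries this comparison from one letter to $n$ letters. We do not know whether some choice of receivers in \cite{gon22} also yields the results below.
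\end{remark}

\section{The packet broadcast channel}
\label{se:packet}

\subsection{The channel and its capacity region}

The input is a block $X\in\F^m$ of $m$ packets from a finite field $\F$. Rates are measured in units of $\log|\F|$. Let $\Theta$ be a random invertible $m\times m$ matrix over $\F$ whose law is invariant under permutations of the rows. Receiver $j$ has its own copy of $\Theta$ and an independent count $N_j\in\{0,\dots,m\}$. It observes the first $N_j$ rows of $\Theta$ and the first $N_j$ entries of $\Theta X$. The matrices and counts are drawn afresh for each block and are unknown to the transmitter. The laws of $N_1$ and $N_2$ are arbitrary.

We assume that packets are long enough in the following sense.

\smallskip
\noindent(MDS) For each $a\le m$ there is a subspace $\mathcal C_a\subseteq\F^m$ of dimension $a$ on which the first $a$ rows of $\Theta$ are almost surely linearly independent.
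\smallskip

There are two main examples.
\begin{itemize}
\item {\em Erasures.} $\Theta$ is a uniform permutation matrix, so receiver $j$ gets a uniformly random set of $N_j$ packets. This covers every exchangeable erasure pattern, including independent erasures whose probability varies from block to block. Reed--Solomon codes give (MDS) when $|\F|\ge m$. For $m\le3$, repetition and parity-check codes give it over any field.
\item {\em Random linear network coding.} $\Theta$ is uniform over the invertible matrices with entries in a subfield $\F_q$. Equivalently, each receiver knows a transfer matrix that is uniform given its rank $N_j$. Gabidulin codes \cite{gab85} give (MDS) when $[\F:\F_q]\ge m$.
\end{itemize}

Tse and Yates \cite{tsy12} solved the layered erasure channel, in which receiver $j$ gets the first $N_j$ packets in a {\em fixed} order. Their converse enhances the channel to a degraded one. For network coding with transfer matrices unknown to the receivers, Pang and Honold \cite{pah10} studied the degraded case and listed the non-degraded case as open.

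Define
\[
g_j(a)=\E\min\{N_j,a\},\qquad C_j=g_j(m)=\E N_j .
\]
For a probability vector $w=(w_{ia})$ indexed by $i\in\{1,2\}$ and $0\le a\le m$, put
\[
r_0=\min_{j}\Big(C_j-\sum_{i,a}w_{ia}g_j(a)\Big),\qquad r_j=\sum_aw_{ja}g_j(a),\quad j=1,2.
\]

\begin{theorem}
\label{th:packet}
The capacity region is the set $\mathcal R$ of nonnegative triples that satisfy, for some $w$,
\[
R_0\le r_0,\qquad R_0+R_1\le r_0+r_1,\qquad R_0+R_2\le r_0+r_2,\qquad R_0+R_1+R_2\le r_0+r_1+r_2.
\]
It coincides with Bound \ref{bd:in}.
\end{theorem}

The next two subsections give the proof.

\subsection{On evaluating Marton's inner bound}

Let $X$ be uniform, and draw $(i,a)\sim w$ independently of $X$. Let $W$ consist of $(i,a)$ and the coset $X+\mathcal C_a$. If $i=1$, take $U=X$ and $V$ constant. If $i=2$, take $V=X$ and $U$ constant.

By (MDS), the first $k$ rows of $\Theta$ have rank $\min\{k,a\}$ on $\mathcal C_a$. So, given the coset, receiver $j$ obtains $g_j(a)$ units of information about $X$. It follows that
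\[
\min_jI(W;Y_j)=r_0,\qquad I(U;Y_1|W)=r_1,\qquad I(V;Y_2|W)=r_2,\qquad I(U;V|W)=0.
\]
Hence Bound \ref{bd:in} contains $\mathcal R$.

The set $\mathcal R$ is compact, convex, and closed under lowering a rate. It is also closed under moving common rate to either private message, so raising $\gamma_0$ to $\max\{\gamma_0,\gamma_1,\gamma_2\}$ does not change $\max_{\mathcal R}\gamma\cdot R$. For the converse it therefore suffices to consider nonnegative weights with $\gamma_0\ge\max\{\gamma_1,\gamma_2\}$. For these, the minimax theorem gives
\begin{equation}
\label{eq:dual}
\max_{\mathcal R}\gamma\cdot R=\max_w\sum_{j=0}^2\gamma_jr_j=\min_{\substack{\lambda_1,\lambda_2\ge0\\ \lambda_1+\lambda_2=\gamma_0}}\big(\lambda_1C_1+\lambda_2C_2+c\big),
\end{equation}
where
\begin{equation}
\label{eq:c}
c=\max_{0\le a\le m}\max\big\{\mu_1g_1(a)-\lambda_2g_2(a),\ \mu_2g_2(a)-\lambda_1g_1(a)\big\}\ge0 .
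\end{equation}

\subsection{On evaluating the new outer bound}
\label{sse:conv}

Fix $\lambda_1,\lambda_2$. We show that every achievable triple satisfies $\gamma\cdot R\le\lambda_1C_1+\lambda_2C_2+c$.

Call $g:\{0,\dots,m\}\to\mathbb R$ a {\em profile} if $g(0)=0$ and the increments $g(k)-g(k-1)$ are nonincreasing and lie in $[0,1]$. The profiles are exactly the functions $\E\min\{N,a\}$, whose increments are $\p(N\ge k)$. Let $[g]$ be the packet channel with count $N$, so that $Y_j=[g_j]$. If each increment of $g$ is at most the corresponding increment of $g'$, the two counts can be coupled so that $N\le N'$. In that case $[g]$ is a degraded version of $[g']$.

\begin{lemma}
\label{le:rep}
For each input law $p$ there are $\nu_1,\dots,\nu_m\ge0$ with $\sum_a\nu_a\le1$ such that $I_{[g]}(p)=\sum_a\nu_ag(a)$ for all profiles $g$.
\end{lemma}
\begin{IEEEproof}
Let $B=\Theta X$ and $\delta_k=H(B_k|B^{k-1},\Theta)$. Then $I_{[g]}(p)=\sum_k\p(N\ge k)\delta_k$. Since the rows are exchangeable,
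\[
\delta_{k+1}\le H(B_{k+1}|B_2^k,\Theta)=\delta_k\le1.
\]
Take $\nu_a=\delta_a-\delta_{a+1}$, with $\delta_{m+1}=0$, and sum by parts.
\end{IEEEproof}

So if a linear combination of profiles is bounded above by a nonnegative constant, the same combination of the functions $I_{[g]}$ obeys the same bound. In particular $I_{Y_j}\le C_j$. If $\mu_1\le0$ or $\mu_2\le0$, the claim now follows from Theorem \ref{th:outer}(b) and \eqref{eq:c}. Assume from now on that $\mu_1,\mu_2>0$.

{\em The auxiliary receivers.} Let $T_j(i)=\p(N_j\ge i)$. For $k\in\{1,\dots,m\}$ and $\theta\in[0,1]$, put
\[
t_j=(1-\theta)T_j(k)+\theta T_j(k+1),\qquad c_j=\sum_{i=1}^m\big(T_j(i)-t_j\big)^+ .
\]
Let $f_j$ be the profile with increments $\min\{T_j(i),t_j\}$. Then
\begin{equation}
\label{eq:f}
g_j-f_j\le c_j,\qquad f_j(a)=g_j(a)-c_j\ \text{ for }a\ge k,\qquad f_j(a)=t_ja\ \text{ for }a\le k .
\end{equation}
As $k+\theta$ runs from $1$ to $m+1$, each $c_j$ increases continuously from $0$ to $C_j$. By \eqref{eq:c}, $0\le c\le\mu_1C_1+\mu_2C_2$. We can therefore choose $k$ and $\theta$ so that
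\[
\mu_1c_1+\mu_2c_2=c .
\]
With this choice,
\begin{equation}
\label{eq:below}
\mu_1f_1+\mu_2f_2\le\gamma_jg_j,\qquad j=1,2 .
\end{equation}
Indeed, for $a\ge k$ the left side equals $\mu_1g_1+\mu_2g_2-c$, and \eqref{eq:below} follows from \eqref{eq:c}. On $\{0,\dots,k\}$ the left side is linear, the right side is concave, and the inequality holds at both ends. We take $K_j=[f_j]$.

{\em Admissibility.} By symmetry it is enough to treat $j=1$. Define
\[
f^*=\frac{\gamma_1g_1-\mu_1f_1}{\mu_2},\qquad f^+(a)=\min\{a,f^*(a)\}.
\]
The $i$th increment of $f^*$ is
\[
\frac{\gamma_1T_1(i)-\mu_1\min\{T_1(i),t_1\}}{\mu_2}.
\]
It is nonincreasing in $i$ because $\gamma_1\ge\mu_1$. It is at least the $i$th increment of $f_1$ because $\gamma_1-\mu_1=\lambda_1\ge\mu_2$. Hence $f^+$ is a profile. An increment of the minimum of two functions is at least the smaller of their increments, so the increments of $f^+$ also dominate those of $f_1$.

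Thus $L_1=[f_1]$ is a degraded version of $L_2=[f^+]$. By \eqref{eq:below} and $f_2(a)\le a$, we have $f_2\le f^+$. By construction, $\mu_1f_1+\mu_2f^+\le\gamma_1g_1$. Lemma \ref{le:rep} turns these inequalities into \eqref{eq:adm}.

Finally, \eqref{eq:f} and Lemma \ref{le:rep} give $I_{Y_j}-I_{K_j}\le c_j$. Theorem \ref{th:outer}(a) yields
\[
\gamma\cdot R\le\lambda_1C_1+\lambda_2C_2+\mu_1c_1+\mu_2c_2=\lambda_1C_1+\lambda_2C_2+c .
\]
Together with \eqref{eq:dual}, this proves Theorem \ref{th:packet}.

\subsection{On evaluating the Nair--El Gamal bound}

Let $D_1=\max_a\big(g_1(a)-g_2(a)\big)$ and $D_2=\max_a\big(g_2(a)-g_1(a)\big)$. Both are nonnegative. Both vanish only when $N_1$ and $N_2$ have the same law, and then $\Cs=C_1$.

\begin{corollary}
If $D_1+D_2>0$, then
\[
\Cs=\frac{C_1D_1+C_2D_2+D_1D_2}{D_1+D_2}.
\]
Whenever $\Cs>\max\{C_1,C_2\}$, the sum rate of Bound \ref{bd:out} is strictly larger than $\Cs$.
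\end{corollary}
\begin{IEEEproof}
By \eqref{eq:dual}, $\Cs$ is the minimum over $\lambda\in[0,1]$ of
\[
\lambda C_1+(1-\lambda)C_2+\max\{(1-\lambda)D_1,\ \lambda D_2\}.
\]
Since $-D_2\le C_1-C_2\le D_1$, the minimum is attained at $\lambda=D_1/(D_1+D_2)$. This gives the formula.

Suppose $\Cs>\max\{C_1,C_2\}$. Then $D_1,D_2>0$. Let $a_j$ attain $D_j$, and let $X$ be uniform. Let $U$ reveal only $X+\mathcal C_{a_2}$ with probability $\theta_2$, and reveal $X$ otherwise. Define $V$ in the same way from $a_1$ and $\theta_1$. Bound \ref{bd:out} then allows the sum rate
\begin{equation}
\label{eq:uv}
\min\big\{C_1+\theta_2D_2,\ \ C_2+\theta_1D_1,\ \ C_1+C_2-\theta_2g_1(a_2)-\theta_1g_2(a_1)\big\}.
\end{equation}
Choose $\theta_1,\theta_2$ so that the first two terms equal $\Cs$. By the formula, they are positive and sum to one. The third term then exceeds $\Cs$ by
\[
C_j-\theta_1g_j(a_1)-\theta_2g_j(a_2),
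\]
which has the same value for $j=1$ and $j=2$. If this value were zero, then $g_j(a_i)=C_j$ for all $i,j$. That would give $D_1=C_1-C_2=-D_2$, which is impossible. So a small increase of both $\theta_j$ makes \eqref{eq:uv} larger than $\Cs$.
\end{IEEEproof}

For example, take three binary packets with erasures. Let $N_1$ be $1$ or $3$ with equal probability. Let $N_2$ be $0,2,3$ with probabilities $\frac16,\frac12,\frac13$. Then $C_1=C_2=2$ and $D_1=D_2=\frac16$. Ordinary time division gives $2$ bits, and the sum capacity is $\frac{25}{12}$. Bound \ref{bd:out} allows at least $\frac{32}{15}$, by \eqref{eq:uv} with $\theta_1=\theta_2=\frac45$.

\subsection{A Gaussian analogue}

Let the transmitter have $m$ antennas and average power $P$. Let receiver $j$ have $N_j\le m$ active antennas, with $N_j$ drawn afresh at each time. The fading gains and noises are i.i.d.\ $\mathcal{CN}(0,1)$, and the gains and counts are known only to the receivers. For constant $N_j$ the degrees of freedom were found in \cite{hjsv}.

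\begin{corollary}
The capacity region is contained in $\log(1+P)\,\mathcal R$. Every point of that set is within a distance depending only on $m$ of the capacity region.
\end{corollary}
\begin{IEEEproof}
A code has finitely many codewords, so the proof of Theorem \ref{th:outer} applies, and $\hat p$ obeys the power constraint. Let $\delta_k$ be the information that antenna $k$ adds to the first $k-1$ antennas. The antennas are conditionally i.i.d.\ given $X$, so $\delta_k$ is nonincreasing. Also $\delta_1\le\log(1+\E_p\|X\|^2)$. Thus Lemma \ref{le:rep} holds with this concave function of $p$ in place of $1$, and Section \ref{sse:conv} gives the inclusion.

For achievability, take $X\sim\mathcal{CN}(0,\frac Pm I)$ and replace the coset in $W$ by the last $m-a$ coordinates of $X$. For a $k\times a$ standard Gaussian matrix $H$,
\[
\E\log\det\Big(I+\frac PmHH^*\Big)=\min\{k,a\}\log(1+P)+O_m(1),
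\]
uniformly in $P$. So each $r_j$ is replaced by $r_j\log(1+P)+O_m(1)$.
\end{IEEEproof}

\section{The binary skew-symmetric erasure channel}
\label{se:binary}

\subsection{The channel and its sum capacity}

Fix $\beta\in(0,1)$ and $\epsilon\in(0,1]$. The input is a bit, and each receiver sees either this bit or an erasure. Receiver 1 loses the letters $0$ and $1$ with probabilities $\epsilon$ and $\beta\epsilon$. Receiver 2 loses them with probabilities $\beta\epsilon$ and $\epsilon$. At $\epsilon=1$ and $\beta=\frac12$ this is the BSSC of \cite{hap79,naw08}.

We use natural logarithms, and write $p=\p(X=1)$, $\bar p=1-p$ and $h$ for binary entropy. For $s,t>0$ let
\[
E_{s,t}(p)=s\bar p\,\ln\frac{s\bar p+tp}{s\bar p}+tp\,\ln\frac{s\bar p+tp}{tp}.
\]
This function vanishes at $0$ and $1$, and $bE_{s,t}=E_{bs,bt}$ for $b>0$. Its tangent line at $p$ takes the values
\begin{equation}
\label{eq:tan}
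s\ln\Big(1+\frac{tp}{s\bar p}\Big)\ \text{ at }0,\qquad t\ln\Big(1+\frac{s\bar p}{tp}\Big)\ \text{ at }1,
\end{equation}
and its second derivative is
\begin{equation}
\label{eq:second}
E_{s,t}''(p)=-\frac{st}{p\bar p\,(s\bar p+tp)} .
\end{equation}

Consider a channel with several erasure symbols, the $i$th having probability $\epsilon s_i$ under input $0$ and $\epsilon t_i$ under input $1$. With the remaining probability it outputs the input. Such a channel exists when $\epsilon\sum_is_i\le1$ and $\epsilon\sum_it_i\le1$. Its mutual information is $h-\epsilon\sum_iE_{s_i,t_i}$. In particular,
\[
I_{Y_1}=h-\epsilon y,\qquad I_{Y_2}=h-\epsilon z,\qquad\text{where }\ y=E_{1,\beta},\quad z=E_{\beta,1}.
\]

Let $d=z-y$. Then $d(\bar p)=-d(p)$, and by \eqref{eq:second}, $d$ is strictly concave on $[0,\frac12]$. It therefore has a unique maximizer $u\in(0,\frac12)$. Put $D=d(u)>0$ and $\bar u=1-u$.

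\begin{theorem}
\label{th:binary}
For every $\beta\in(0,1)$ there is $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$,
\begin{equation}
\label{eq:sum}
\Cs=I_{Y_1}(\tfrac12)+\tfrac12\epsilon D .
\end{equation}
This is the sum rate of Bound \ref{bd:in}, and it is strictly smaller than that of Bound \ref{bd:out}. For $\beta=\frac12$ one may take $\epsilon_0=\frac1{20}$, and then
\[
\Cs=1-\epsilon+(0.3616\ldots)\,\epsilon\quad\text{bits}.
\]
\end{theorem}

The coefficient $0.3616\ldots$ is the value that \cite{naw08} obtained, conditionally, for Marton's sum rate of the BSSC.

\subsection{On evaluating the two classical bounds}

We use the scheme of \cite{hap79}. Let $W$ be uniform on $\{1,2\}$. If $W=1$, let $X$ be Bernoulli$(u)$, with $U=X$ and $V$ constant. If $W=2$, let $X$ be Bernoulli$(\bar u)$, with $V=X$ and $U$ constant. For both receivers, $I(W;Y_j)$ equals
\[
\omega=I_{Y_1}(\tfrac12)-\tfrac12I_{Y_1}(u)-\tfrac12I_{Y_1}(\bar u),
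\]
which is positive by strict concavity. Bound \ref{bd:in} gives the sum rate $\omega+\frac12I_{Y_1}(u)+\frac12I_{Y_2}(\bar u)$. This equals the right side of \eqref{eq:sum}.

For Bound \ref{bd:out}, take $X$ uniform and $\frac12\le\theta\le1/(2\bar u)$. Choose $U$ so that $\p(X=1|U)=\bar u$ with probability $\theta$, and $U$ determines $X$ otherwise. Choose $V$ in the same way with $u$ in place of $\bar u$. The allowed sum rate is
\[
\min\big\{I_{Y_1}(\tfrac12)+\theta\epsilon D,\ \ 2I_{Y_1}(\tfrac12)-2\theta I_{Y_1}(\bar u)\big\}.
\]
At $\theta=\frac12$, the first term equals the right side of \eqref{eq:sum} and the second exceeds it by $\omega$. So Bound \ref{bd:out} is strictly larger, as one sees by taking $\theta$ slightly above $\frac12$.

\subsection{Construction of the auxiliary receivers}

Let $\ell$ be $\eta$ times the tangent line of $y$ at $\bar u$, where $\eta>0$ is chosen so that
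\begin{equation}
\label{eq:ell}
\ell(p)+\ell(\bar p)=D\quad\text{for all }p .
\end{equation}
By \eqref{eq:tan}, $\ell(0)$ and $\ell(1)$ are positive. By symmetry, $p\mapsto\ell(\bar p)$ is $\eta$ times the tangent line of $z$ at $u$. That tangent line equals $D$ plus the tangent line of $y$ at $u$, so it exceeds $D$ on $[0,1]$. Hence $\eta<\frac12$.

\begin{lemma}
\label{le:exist}
There is a finite sum $\kappa=\sum_iE_{s_i,t_i}$, with the ratios $s_i/t_i$ not all equal, such that $\kappa-y$ has the tangent line $\ell$ at both $u$ and $\bar u$.
\end{lemma}
\begin{IEEEproof}
Let $\Lambda(f)\in\mathbb R^4$ list the values at $0$ and $1$ of the tangent lines of $f$ at $u$ and at $\bar u$. We need $\Lambda(\kappa)=\Lambda(y+\ell)$. The smooth map
\[
(a,b,s,t)\mapsto a\Lambda(\bar p)+b\Lambda(p)+\Lambda(E_{s,t})
\]
takes the value $\Lambda(y+\ell)$ at the positive point $(\ell(0),\ell(1),1,\beta)$.

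Its derivative there is invertible. To see this, note that a vector in the kernel gives a function
\[
f=a'\bar p+b'p+s'\,\partial_sE_{s,t}+t'\,\partial_tE_{s,t}
\]
with double zeros at $u$ and $\bar u$. By Rolle's theorem, $f''$ has two zeros in $(u,\bar u)$. But \eqref{eq:second} gives
\[
f''=-\frac{s't^2p+t's^2\bar p}{p\bar p\,(s\bar p+tp)^2}.
\]
So $s'=t'=0$, and then $a'=b'=0$.

By the implicit function theorem, the equation still has a positive solution when the vectors $\Lambda(\bar p)$ and $\Lambda(p)$ are slightly perturbed. By \eqref{eq:tan}, as $\delta\to0$,
\[
\frac{\Lambda(E_{\delta,1})}{\delta\ln(1/\delta)}\to\Lambda(\bar p),\qquad
\frac{\Lambda(E_{1,\delta})}{\delta\ln(1/\delta)}\to\Lambda(p).
\]
For small $\delta$, a positive combination of $E_{\delta,1}$, $E_{1,\delta}$ and some $E_{s,t}$ therefore solves the problem.
\end{IEEEproof}

These conditions at two points force inequalities on the whole interval.

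\begin{lemma}
\label{le:sandwich}
Any $\kappa$ as in Lemma \ref{le:exist} satisfies, on $[0,1]$,
\[
\max\{(1+\eta)y,\ (1-\eta)z\}\le\kappa\le y+\ell .
\]
\end{lemma}
\begin{IEEEproof}
Consider $f=\kappa-E_{s,t}$ with any $s,t>0$, and put $\xi=tp/(s\bar p+tp)$. By \eqref{eq:second},
\[
-p\bar p\,(s\bar p+tp)\,f''(p)=\sum_i\frac{s_it_i}{(s_i/s)(1-\xi)+(t_i/t)\xi}-st .
\]
The right side is strictly convex in $\xi$, and $\xi$ increases with $p$. So $f''$ has at most two zeros. Moreover, there are $0\le p_1\le p_2\le1$ such that $f$ is strictly concave on $[0,p_1]$ and on $[p_2,1]$, and strictly convex on $[p_1,p_2]$. We draw two consequences.

(i) {\em If $f$ has a double zero at $q\in(0,1)$, then $f\ge0$.} Since $f(0)=f(1)=0$, the function cannot be strictly concave on $[0,q]$ or on $[q,1]$. Hence $p_1<q<p_2$. Convexity gives $f\ge0$ on $[p_1,p_2]$, and concavity gives it on the outer intervals.

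(ii) {\em If $f$ has the same tangent line at $u$ and $\bar u$, then $f$ lies below that line.} By Rolle's theorem, $f''$ has two zeros in $(u,\bar u)$, and these are $p_1$ and $p_2$. Concavity gives the claim on the outer intervals, and convexity then gives it on $[p_1,p_2]$.

Applying (ii) to $\kappa-y$ gives $\kappa\le y+\ell$. At $\bar u$, the line $\ell$ is tangent to $\eta y$, so $\kappa-(1+\eta)y$ has a double zero there. At $u$, use \eqref{eq:ell} to write
\[
y(p)+\ell(p)-(1-\eta)z(p)=\big(D-d(p)\big)+\big(\eta z(p)-\ell(\bar p)\big).
\]
Both brackets have double zeros at $u$, and hence so does $\kappa-(1-\eta)z$. The two lower bounds follow from (i).
\end{IEEEproof}

\subsection{On evaluating the new outer bound}

Set
\[
\epsilon_0=1\Big/\max\Big\{1+\eta,\ \sum_is_i,\ \sum_it_i\Big\},
\]
and let $\epsilon\le\epsilon_0$. Take $\gamma_0=\gamma_1=\gamma_2=1$ and $\lambda_j=\mu_j=\frac12$. Let $K_1$ be the erasure channel with $I_{K_1}=h-\epsilon\kappa$. Let $K_2$ be its mirror image, so that $I_{K_2}(p)=I_{K_1}(\bar p)$.

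To check admissibility for $j=1$, let $L_1$ and $L_2$ be the channel of receiver 1 with $\epsilon$ replaced by $(1+\eta)\epsilon$ and $(1-\eta)\epsilon$ respectively. Then $L_1$ is obtained from $L_2$ by further erasures, and
\[
\tfrac12I_{L_1}+\tfrac12I_{L_2}=I_{Y_1}.
\]
The conditions $I_{K_1}\le I_{L_1}$ and $I_{K_2}\le I_{L_2}$ amount to $\kappa\ge(1+\eta)y$ and $\kappa\ge(1-\eta)z$. These hold by Lemma \ref{le:sandwich}. The case $j=2$ is the mirror image.

Lemma \ref{le:sandwich} also gives
\[
(I_{Y_1}-I_{K_1})(p)\le\epsilon\,\ell(p),\qquad (I_{Y_2}-I_{K_2})(p)\le\epsilon\,\ell(\bar p).
\]
The right sides are affine, so they also bound the concave envelopes. Theorem \ref{th:outer}(a) and \eqref{eq:ell} yield
\[
\Cs\le\max_p\tfrac12\big(I_{Y_1}(p)+I_{Y_2}(p)\big)+\tfrac12\epsilon D .
\]
The function being maximized is concave and symmetric about $\frac12$. This proves \eqref{eq:sum}.

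It remains to justify the explicit threshold for $\beta=\frac12$, which is the only numerical step in the paper. Here $d'(u)=0$ reduces to $u\bar u=\frac2{15}$. So $\rho=\bar u/u=(11+\sqrt{105})/4$, and one finds $D\approx0.069820$ and $\eta\approx0.047950$. By \eqref{eq:tan},
\[
\Lambda(E_{1,t})=\Big(\ln\big(1+\tfrac t\rho\big),\ \ t\ln\big(1+\tfrac\rho t\big),\ \ \ln(1+t\rho),\ \ t\ln\big(1+\tfrac1{t\rho}\big)\Big).
\]
We seek
\[
\kappa=b_1E_{1,2/5}+b_2E_{1,1/2}+b_3E_{1,500}+b_4E_{1,2000}.
\]
The condition $\Lambda(\kappa)=\Lambda(y+\ell)$ is a nonsingular linear system. To six decimals it reads
\[
\begin{pmatrix}
0.072604&0.089961&4.555257&5.933636\\
1.063526&1.226513&5.283721&5.304697\\
1.139337&1.296334&7.884904&9.270916\\
0.154283&0.159781&0.188227&0.188253
\end{pmatrix}
\begin{pmatrix}b_1\\b_2\\b_3\\b_4\end{pmatrix}
=
\begin{pmatrix}0.152120\\1.234175\\1.358493\\0.167442\end{pmatrix}.
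\]
Its solution is $b\approx(0.851,\ 0.211,\ 0.00588,\ 0.00751)$, which is positive. It gives $\sum_is_i<1.1$ and $\sum_it_i<19$, so every $\epsilon\le\frac1{20}$ is allowed. Finally, converting \eqref{eq:sum} to bits gives
\[
\Cs=1-\epsilon+\epsilon\,(0.31127\ldots+0.05036\ldots).
\]
This completes the proof of Theorem \ref{th:binary}.

\section{Conclusion}
\label{se:concl}
Averaging two auxiliary receivers through a degraded pair gives an outer bound that is tight in cases where the Nair--El Gamal bound is not. It yields the full capacity region of packet broadcast channels with exchangeable losses. It also yields the sum capacity of binary skew-symmetric erasure channels with small erasure probabilities. In both families randomized time division is optimal, and the gap between the two classical sum rates is due entirely to the outer bound.

We have not determined the sum capacity of the BSSC itself. The inequalities of Lemma \ref{le:sandwich} do not involve $\epsilon$. For large $\epsilon$, however, our auxiliary receiver would need a total erasure probability above one, and so is no longer a channel. Whether \eqref{eq:sum} holds up to $\epsilon=1$ remains open, as does the optimality of Marton's bound for all binary-input channels.

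\end{document}
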